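\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\title{Periodic-parabolic logistic equations with arbitrary degeneration:
  convergence and the blow-up set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\interior}{int}
\newcommand{\one}{\mathbf 1}
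\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\lmu}{\underline\mu}
\newcommand{\umu}{\overline\mu}

\begin{document}
\maketitle

\begin{abstract}
  We study a periodic-parabolic logistic equation whose crowding
  coefficient is an arbitrary bounded measurable function $m\geq0$. We
  prove that, when zero is unstable, all positive solutions converge to one
  and the same periodic function with values in $(0,\infty]$, and we find
  their exponential growth rate. For the nonlinearity $mu^p$ a variational
  formula characterises the set where the limit is infinite. For generic
  weights, and for generic zero sets, we describe this set by paths running
  forward in time. If smooth refuges touch, an explicit integral test
  decides whether blow-up passes between them. For example, if $m=1$
  outside two balls in $\R^N$ that graze once per period, it passes if and
  only if $p\leq1+4/N$. The results extend the theory of [Du \& Peng,
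  Trans. Amer. Math. Soc. 364 (2012), p.~6039--6070] from two cylinders to
  refuges of any shape.
\end{abstract}

\section{Introduction}
\label{sec:intro}
We study a population in a seasonal environment that feels no crowding
inside a refuge. The refuge may move, split, merge or disappear in the
course of a period. The model is the logistic problem
\begin{equation}
  \label{eq:log}
  \begin{aligned}
    \frac{\partial u}{\partial t}+\mathcal A(t)u
    &=\mu u-m(x,t)g(x,t,u)u&&\text{in $\Omega\times(0,\infty)$,}\\
    \mathcal B(t)u&=0&&\text{on $\partial\Omega\times(0,\infty)$,}\\
    u(\cdot\,,0)&=u_0&&\text{in $\Omega$,}
  \end{aligned}
\end{equation}
on a bounded domain $\Omega\subseteq\R^N$. Here $\mathcal A(t)$ is an
elliptic operator with bounded measurable coefficients, $\mathcal B(t)$ is
of Dirichlet, Neumann or Robin type, and all coefficients are $T$-periodic
in $t$. The standard nonlinearity is $g=u^{p-1}$ with $p>1$, and the refuge
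is the zero set of the weight $m\geq0$.

Let $\sigma(c)$ be the periodic-parabolic principal eigenvalue of
$\partial_t+\mathcal A(t)+c$ in the sense of \cite{hess}, and let
\begin{equation}
  \label{eq:mu-infty}
  \mu_\infty:=\lim_{\lambda\to\infty}\sigma(\lambda m).
\end{equation}
This limit was analysed by Du and Peng \cite{dp12} for a refuge made of two
cylinders, and by Daners and Thornett \cite{dt} for non-cylindrical
refuges; see also \cite{lg20}. It is now known for general $m\neq0$ that
\eqref{eq:log} has a positive periodic solution precisely when
$\sigma(0)<\mu<\mu_\infty$; see \cite{aal,dz}. The question that motivated
\cite{dt} is the long-time behaviour of the solutions of \eqref{eq:log},
and the difficult range is $\mu\geq\mu_\infty$. Do the solutions still have
a limit, and where is it infinite?

For autonomous problems with a smooth refuge, solutions tend to infinity in
the refuge and to a boundary blow-up solution outside it
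\cite{dh,dy}. Such limits are the metasolutions of \cite{lg16}. Non-smooth
autonomous refuges are treated in \cite{apr,dlg}, and \cite{apr} shows that
different parts of a refuge can behave differently. In the periodic case
\cite{dp12} gives the answer for two cylinders. For more general refuges,
Daners and Zeaiter \cite{dz} give conditions under which the periodic
solutions blow up on one part of the domain and stay finite on another as
$\mu\uparrow\mu_\infty$, and \cite{ams} studies boundedness for moving
refuges. To our knowledge neither convergence nor the blow-up set has been
settled for a general refuge.

Our approach does not use boundary blow-up problems, which are hard even to
formulate for a measurable weight. Instead we read \eqref{eq:mu-infty} as a
principal eigenvalue $\Lambda(E)$ of the measurable set $E=\{m=0\}$, and
apply it to sets built from the unknown limit itself. The properties of
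$\Lambda$ that we need are collected in Section~\ref{sec:linear}. In
Section~\ref{sec:convergence} we prove our first main result,
Theorem~\ref{thm:convergence}. For every $m$ and every $\mu>\sigma(0)$
there is a periodic function $\theta$ with values in $(0,\infty]$ such that
\begin{displaymath}
  \lim_{n\to\infty}u(x,t+nT)=\theta(x,t)
\end{displaymath}
for all $(x,t)$ and all positive solutions $u$. No convexity and no
Keller--Osserman condition is required. Moreover,
$t^{-1}\log\|u(t)\|_\infty\to(\mu-\mu_\infty)^+$.

The remaining sections determine the blow-up set $\{\theta=\infty\}$. For
$g=u^{p-1}$ and every measurable $m$, Theorem~\ref{thm:dual} characterises
it up to a null set by a convex minimisation problem with a linear
constraint. Section~\ref{sec:geometry} gives a geometric rule: a point $z$
blows up if and only if $\mu\geq\Lambda(P(z))$, where $P(z)$ is the part of
the refuge from which $z$ can be reached forward in time. We prove this
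rule for every closed refuge and generic $m$, and, at almost every point,
for generic refuges and every $m$. In the last section we show that it
cannot hold without exception. There we determine the blow-up set exactly
for any finite family of smoothly moving refuges that may touch each other
(Theorem~\ref{thm:touch}). The answer involves a critical exponent, and we
are not aware of a necessary and sufficient condition of this kind even for
autonomous problems.

\section{Principal eigenvalues of measurable sets}
\label{sec:linear}
We begin with the standing assumptions. Put $X:=\Omega\times\R$ and
$Q:=\Omega\times(0,T)$. For $z=(x,t)$ we write $z+nT:=(x,t+nT)$. Functions
and sets invariant under these shifts are called \emph{periodic}, and
$L^\infty_T$ is the space of bounded measurable periodic functions on $X$.
Complements are taken in $X$, and integrals without a domain are over $Q$.
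As in \cite{dt},
\begin{displaymath}
  \mathcal A(t)u=-\divergence(D\nabla u+au)+b\cdot\nabla u+c_0u
\end{displaymath}
has coefficients in $L^\infty_T$, and $D$ is uniformly positive definite.
Either $\mathcal B(t)u=u$ and $V:=H^1_0(\Omega)$, or $\Omega$ is Lipschitz,
$\mathcal B(t)u=(D\nabla u+au)\cdot\nu+b_0u$ with
$0\leq b_0\in L^\infty(\partial\Omega)$, and $V:=H^1(\Omega)$. Let
$A(t)\colon V\to V'$ be the associated operator and
\begin{displaymath}
  L:=\partial_t+A(t),\qquad L^*:=-\partial_t+A(t)'.
\end{displaymath}
These act on functions that are, locally in time, in
$L^2(V)\cap H^1(V')$. For periodic functions of this class
$\int wLv=\int vL^*w$. A \emph{forward path} is the graph
$\{(\phi(\tau),\tau)\colon s\leq\tau\leq t\}$ of a continuous function
$\phi\colon[s,t]\to\Omega$ with $s<t$, oriented by increasing time.

We use the following known facts, in which $c$ is a bounded potential. They
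hold for $L^*$ as well, with time reversed. For (F1)--(F3) see
\cite{daners} and \cite[Sections~2--4]{dz}, and for (F4) see \cite{as}.
\begin{enumerate}[(F1)]
\item The evolution operator $U_c(t,s)$ of $L+c$ is decreasing in $c$ and
  has a strictly positive kernel. For bounded $t-s$ and $1\leq q\leq\infty$
  its norm from $L^q$ to $L^\infty$ is at most $C(t-s)^{-N/2q}$. The
  variation of constants formula holds.
\item If $w(s)\leq0$, and $(L+c)w$ is an $L^2$-function that is
  non-positive on $\{w>0\}$, then $w\leq0$ for $t\geq s$. (Test with
  $w^+$.)
\item If $c\in L^\infty_T$, there is a unique $\sigma(c)\in\R$ for which
  $(L+c)\varphi_c=\sigma(c)\varphi_c$ has a positive periodic solution. So
  does $(L^*+c)\psi_c=\sigma(c)\psi_c$. Both are bounded and strictly
  positive, and $\sigma$ is strictly increasing. The spectral radius of
  $U_c(T,0)$ is $e^{-\sigma(c)T}$. Hence
  $\|U_c(t,s)\|\leq Ce^{-\gamma(t-s)}$ on $L^2$ and on $L^\infty$ if
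  $\gamma<\sigma(c)$, and $L+c$ has a positive inverse on $L^\infty_T$ if
  $\sigma(c)>0$.
\item Solutions of $(L+c)v=0$ in an open set $G\subseteq X$ satisfy
  interior H\"older estimates. Non-negative subsolutions are locally
  bounded in terms of their local $L^1$-norm. If a forward path in $G$
  leads from $z'$ to $z$, then Harnack's inequality gives $v\leq Cv(z)$
  near $z'$ for all solutions $v\geq0$. The constants depend on $c$ only
  through $\|c\|_\infty$.
\end{enumerate}

\begin{lemma}
  \label{lem:mean}
  Let $k\in\R$ and let $\psi\in L^\infty_T$ be positive almost everywhere.
  There exists $C$ such that $\|v\|_\infty\leq C(\tau+\int v\psi)$ whenever
  $\tau\geq0$, $0\leq v\in L^\infty_T$ and $Lv\leq kv+\tau$. The same holds
  for $L^*$.
\end{lemma}
\begin{proof}
  For $s\in(0,T)$ and $t\in[2T,3T]$ we have
  $\|v(t)\|_\infty\leq C(\tau+\|v(s)\|_1)$ by (F1) and (F2). Averaging in
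  $s$ gives $\|v\|_\infty\leq C_1(\tau+\int v)$. Choose $\delta>0$ with
  $C_1|Q\cap\{\psi<\delta\}|\leq1/2$. Then
  $C_1\int v\leq\frac12\|v\|_\infty+C_1\delta^{-1}\int v\psi$.
\end{proof}

\begin{definition}
  The \emph{principal eigenvalue} of a measurable periodic set
  $E\subseteq X$ is
  \begin{displaymath}
    \Lambda(E):=\lim_{\lambda\to\infty}\sigma(\lambda\one_{E^c})
    \in[\sigma(0),\infty].
  \end{displaymath}
\end{definition}
Clearly $\Lambda$ is decreasing in $E$ and ignores null sets. Parts (i) and
(ii) of the next lemma are essentially known; see \cite{alg,dz,hess}. We
include short proofs that work for measurable coefficients. The use of
H\"older's inequality in (ii) goes back to Kingman \cite{kingman}.

\begin{lemma}
  \label{lem:sigma}
  The following assertions hold.
  \begin{enumerate}[\upshape (i)]
  \item If $(c_n)$ is bounded in $L^\infty_T$ and $c_n\to c$ almost
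    everywhere, then $\sigma(c_n)\to\sigma(c)$.
  \item $\sigma$ is concave on $L^\infty_T$.
  \item If $0\leq d\in L^\infty_T$, then
    $\sigma(\lambda d)\to\Lambda(\{d=0\})$ as $\lambda\to\infty$. In
    particular $\mu_\infty=\Lambda(\{m=0\})$.
  \item If $E_n\downarrow E$, then $\Lambda(E_n)\uparrow\Lambda(E)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Normalise $\varphi_n:=\varphi_{c_n}$ by $\|\varphi_n\|_\infty=1$. Then
  \begin{displaymath}
    \bigl(\sigma(c_n)-\sigma(c)\bigr)\int\varphi_n\psi_c
    =\int(c_n-c)\varphi_n\psi_c\to0,
  \end{displaymath}
  and $\int\varphi_n\psi_c$ is bounded away from zero by
  Lemma~\ref{lem:mean}.

  (ii) Let $c=(1-s)c_1+sc_2$ with $0<s<1$. For large $M$ the functions
  $q:=M+\sigma(c)-c$ and $q_i:=M+\sigma(c_i)-c_i$ are positive, and
  $R:=(L+M)^{-1}$ is a positive integral operator. As
  $\varphi_{c_i}=R(q_i\varphi_{c_i})$, H\"older's inequality shows that
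  $w:=\varphi_{c_1}^{1-s}\varphi_{c_2}^s$ satisfies
  $w\geq R(q_1^{1-s}q_2^sw)$. Integrating against $q\psi_c=(L^*+M)\psi_c$
  we get $\int(q-q_1^{1-s}q_2^s)w\psi_c\geq0$. As $M\to\infty$, the bracket
  tends uniformly to $\sigma(c)-(1-s)\sigma(c_1)-s\sigma(c_2)$.

  (iii) Let $E=\{d=0\}$. We have
  $\min\{\lambda d,\tau\}\leq\lambda d\leq\lambda\|d\|_\infty\one_{E^c}$
  for every $\tau>0$, and the left hand side tends to $\tau\one_{E^c}$. Now
  use (i).

  (iv) By (i), $\sigma(\lambda\one_{E_n^c})\uparrow
  \sigma(\lambda\one_{E^c})$. Interchange the suprema over $n$ and
  $\lambda$.
\end{proof}

\section{Convergence of positive solutions}
\label{sec:convergence}
For the rest of the paper we make the following assumption.
\begin{assumption}
  \label{ass:g}
  We have $0\leq m\in L^\infty_T$ and $\mu>\sigma(0)$. The function
  $g\colon X\times[0,\infty)\to[0,\infty)$ is measurable and periodic in
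  $z$, and continuous and strictly increasing in $s$. Uniformly in $z$,
  $g(z,s)\to0$ as $s\to0$, $g(z,s)\to\infty$ as $s\to\infty$, and
  $s\mapsto sg(z,s)$ is Lipschitz on bounded intervals.
\end{assumption}
We suppress the argument $z$ of $g$. By a \emph{positive solution} we mean
the solution of \eqref{eq:log} with $0\leq u_0\in L^\infty(\Omega)$ and
$u_0\neq0$. Solutions obey the comparison principle by (F2), and are global
since $0\leq u(t)\leq U_{-\mu}(t,0)u_0$. They are continuous and strictly
positive for $t>0$. For each $\lambda>0$ there is $C_\lambda$ with
$sg(s)\geq\lambda s-C_\lambda$, and so
\begin{equation}
  \label{eq:upper-lin}
  u(t)\leq U_{\lambda m-\mu}(t,s)u(s)
  +C_\lambda\int_s^tU_{\lambda m-\mu}(t,\tau)m(\tau)\,d\tau .
\end{equation}

To construct the limit we remove the degeneration, similarly to
\cite{dp13}. Fix any $p>1$, put $F_\eps(s):=mg(s)+\eps s^{p-1}$ for
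$0<\eps\leq1$, and consider
\begin{equation}
  \label{eq:eps}
  Lu=\mu u-F_\eps(u)u .
\end{equation}
For smooth data the next lemma is classical \cite{hess}.

\begin{lemma}
  \label{lem:eps}
  Problem \eqref{eq:eps} has a positive periodic solution $\theta_\eps$,
  and $\|u(t)-\theta_\eps(t)\|_\infty\to0$ as $t\to\infty$ for each of its
  positive solutions $u$. The function $\theta_\eps$ is decreasing in
  $\eps$ and in $m$, and $\eps\theta_\eps^{p-1}$ is bounded uniformly in
  $\eps$.
\end{lemma}
\begin{proof}
  Fix $\lambda>\mu-\sigma(0)$. As
  $\eps s^p\geq\lambda s-C\eps^{-1/(p-1)}$, every positive solution
  satisfies $\limsup_{t\to\infty}\|u(t)\|_\infty\leq C\eps^{-1/(p-1)}$ by
  (F3). For small $\delta>0$ the function $\delta\varphi_0$ is a
  subsolution. The solution starting at $\delta\varphi_0(0)$ therefore
  satisfies $u(t+T)\geq u(t)$, and its translates increase to a periodic
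  solution $\theta_\eps$ with the stated bound.

  To prove convergence we may assume, by comparison, that
  $u\leq\theta_\eps$ or $u\geq\theta_\eps$. Let $c=F_\eps(\theta_\eps)$, so
  that $\sigma(c)=\mu$. Then $\int_\Omega\theta_\eps\psi_c\,dx$ is constant
  and
  \begin{displaymath}
    \frac{d}{dt}\int_\Omega u\psi_c\,dx
    =\int_\Omega\bigl(F_\eps(\theta_\eps)-F_\eps(u)\bigr)u\psi_c\,dx .
  \end{displaymath}
  In both cases $\int_\Omega u\psi_c\,dx$ stays away from zero. The last
  integrand has one sign, so it is integrable over
  $\Omega\times(0,\infty)$. By (F4) the translates $u(\cdot+nT)$ are
  locally equicontinuous, and every limit $v$ is strictly positive. As
  $(F_\eps(\theta_\eps)-F_\eps(v))v=0$, we get $v=\theta_\eps$. Hence
  $u(nT)\to\theta_\eps(0)$ in $L^2(\Omega)$. Uniform convergence follows
  from (F1) and
  $|u-\theta_\eps|(t)\leq U_{-\mu}(t,nT)|u-\theta_\eps|(nT)$. The
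  monotonicity now follows by comparing solutions with the same initial
  value.
\end{proof}

We define
\begin{displaymath}
  \theta:=\lim_{\eps\downarrow0}\theta_\eps\colon X\to(0,\infty],\qquad
  X_\infty:=\{\theta=\infty\},\qquad c_\eps:=F_\eps(\theta_\eps),
\end{displaymath}
and call $X_\infty$ the \emph{blow-up set}. Note that
$\sigma(c_\eps)=\mu$.

\begin{lemma}
  \label{lem:blow}
  Let $E$ be a measurable periodic set with $m=0$ almost everywhere on $E$.
  If $\Lambda(E)\leq\mu$, then $E\cap X_\infty$ has positive measure.
\end{lemma}
\begin{proof}
  Increasing $m$ decreases $\theta$, so we may assume that $m=M\one_{E^c}$
  with $M>0$. Suppose that $\theta$ is bounded. Then
  $\sigma(mg(\theta))=\mu>\sigma(0)$ by Lemma~\ref{lem:sigma}(i). Hence
  $E^c$ is not a null set, and strict monotonicity of $\sigma$ gives the
  contradiction $\mu<\Lambda(E)$. Thus $\|\theta_\eps\|_\infty\to\infty$.

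  Let $v_\eps:=\theta_\eps/\|\theta_\eps\|_\infty$. By
  Lemma~\ref{lem:mean}, $\int v_\eps\psi_0$ is bounded away from zero.
  Testing \eqref{eq:eps} with $\psi_0$ gives
  $\int mg(\theta_\eps)v_\eps\psi_0\leq(\mu-\sigma(0))\int\psi_0$.
  Separating the sets where $\theta_\eps\leq k$ and $\theta_\eps>k$, we get
  \begin{displaymath}
    \int\one_{E^c}v_\eps\psi_0
    \leq\frac{Ck}{\|\theta_\eps\|_\infty}+\frac{C}{\inf_Xg(\cdot\,,k)}
  \end{displaymath}
  for all large $k$. So the left hand side tends to zero, and
  $\int\one_Ev_\eps\psi_0$ does not. Since $v_\eps\to0$ boundedly outside
  $X_\infty$, the set $E\cap X_\infty$ is not null.
\end{proof}

The next proposition is the key step. It says that $\theta$ is linearly
stable from above, provided we are free to choose the potential on
$X_\infty$.

\begin{proposition}
  \label{prop:gap}
  For every $k>1$ there exists $c\in L^\infty_T$ such that $\sigma(c)>\mu$
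  and $c\leq mg(k\theta)$ on $X_\infty^c$.
\end{proposition}
\begin{proof}
  Let $d:=1$ on $X_\infty$ and $d:=\min\{1,m(g(k\theta)-g(\theta))\}$
  elsewhere. Then $\{d=0\}=\{m=0\}\setminus X_\infty$, so
  $\Lambda(\{d=0\})>\mu$ by Lemma~\ref{lem:blow}. By
  Lemma~\ref{lem:sigma}(iii) there is $\lambda>1$ with
  $\sigma(\lambda d)>\mu$. The functions
  $r_\eps:=\eps\theta_\eps^{p-1}\one_{X_\infty^c}$ are uniformly bounded
  and tend to zero pointwise. Hence we can fix $\eps$ with
  $\sigma(\lambda(d-r_\eps))>\mu$. Put $c:=c_\eps+d-r_\eps$. As
  $c_\eps\geq0$, monotonicity and concavity of $\sigma$ give
  \begin{displaymath}
    \sigma(c)\geq\Bigl(1-\frac1\lambda\Bigr)\sigma(c_\eps)
    +\frac1\lambda\sigma\bigl(\lambda(d-r_\eps)\bigr)>\mu .
  \end{displaymath}
  Outside $X_\infty$ we have $c=mg(\theta_\eps)+d\leq mg(k\theta)$.
\end{proof}

\begin{theorem}
  \label{thm:convergence}
  Let Assumption~\ref{ass:g} hold and let $u$ be a positive solution of
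  \eqref{eq:log}.
  \begin{enumerate}[\upshape (i)]
  \item For every $k>1$ there exist $C,\gamma>0$, independent of $u$, such
    that
    \begin{displaymath}
      u(x,t)\leq k\theta(x,t)+Ce^{-\gamma t}\|u_0\|_\infty
      \qquad\text{for all $x\in\Omega$ and $t>0$.}
    \end{displaymath}
  \item $u(z+nT)\to\theta(z)$ as $n\to\infty$ for every $z\in X$. The
    divergence is uniform on compact subsets of $X_\infty$. On every open
    set where $\theta$ is locally bounded the convergence is locally
    uniform, and $\theta$ solves the differential equation there.
  \item If $\mu<\mu_\infty$, then $\theta$ is bounded. If
    $\mu\geq\mu_\infty$, then $X_\infty$ has positive measure.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (i) Take $c$ from Proposition~\ref{prop:gap}. We work on a bounded
  interval $[0,t_1]$, on which $u\leq M$, and put
  $w_\eps:=u-k\theta_\eps$. On $\{w_\eps>0\}$ we have
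  $g(\theta_\eps)\leq g(u)$ and $k\theta_\eps^p\leq M^p$, so
  \begin{displaymath}
    (L-\mu)w_\eps
    =-mg(u)u+kmg(\theta_\eps)\theta_\eps+k\eps\theta_\eps^p
    \leq-mg(u)w_\eps+\eps M^p .
  \end{displaymath}
  On that set we thus have
  $(L+c-\mu)w_\eps\leq f_\eps:=(c-mg(u))^+w_\eps^++\eps M^p$. It follows
  that
  \begin{equation}
    \label{eq:w}
    w_\eps(t)\leq U_{c-\mu}(t,0)u_0
    +\int_0^tU_{c-\mu}(t,\tau)f_\eps(\tau)\,d\tau .
  \end{equation}
  Indeed, the right hand side is non-negative, so (F2) applies to the
  difference of the two sides.

  The functions $f_\eps$ are uniformly bounded. Where $u\leq k\theta$, and
  in particular on $X_\infty$, we have $w_\eps^+\to0$. Where $u>k\theta$ we
  have $c\leq mg(u)$. Hence $f_\eps\to0$ pointwise. By (F1) with $q>N/2$
  finite, the integral in \eqref{eq:w} tends to zero in $L^\infty(\Omega)$.
  As $\sigma(c-\mu)>0$, the assertion follows from (F3). It holds at every
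  point since $w_\eps$ is continuous.

  (ii) The solution $u$ dominates the solution of \eqref{eq:eps} with the
  same initial value. Hence $u\geq\theta_\eps-o(1)$ uniformly as
  $t\to\infty$, for every $\eps$. Together with (i) this gives pointwise
  convergence. The other assertions follow from Dini's theorem for
  $\theta_\eps$, and from (i) and the H\"older estimates in (F4).

  (iii) If $\mu<\mu_\infty$, use \eqref{eq:upper-lin} with
  $\sigma(\lambda m)>\mu$. Otherwise apply Lemma~\ref{lem:blow} to
  $E=\{m=0\}$.
\end{proof}

\begin{remark}
  \label{rem:lsc}
  By (ii), $\theta$ does not depend on the auxiliary exponent $p$. It is
  increasing in $\mu$, and it is lower semicontinuous as a function of
  $(m,\mu,z)$, with the uniform norm for $m$. Indeed, one function
  $\delta\varphi_0$ is a subsolution for all nearby $(m,\mu)$. The solution
  starting at $\delta\varphi_0(0)$ satisfies $\theta=\sup_nu(\cdot+nT)$,
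  and on bounded time intervals it depends continuously on $(m,\mu)$ by
  Gronwall's lemma. In particular, $\theta$ is left continuous in $\mu$.
  For $\mu=\mu_\infty$ our results therefore also describe the blow-up of
  the branch of periodic solutions considered in \cite{dz,dp12}.
\end{remark}

We turn to growth rates. We use the following facts from
\cite[Theorems~2.2 and~3.2]{dt}. If $0\leq d\in L^\infty_T$ and $s<t$, then
$U_{\lambda d-\mu}(t,s)$ decreases to a compact operator $U_\infty(t,s)$ as
$\lambda\to\infty$, with convergence in $\mathcal L(L^2(\Omega))$.
Moreover, $U_\infty(t,s)=U_\infty(t,\tau)U_\infty(\tau,s)$ for $s<\tau<t$,
and $U_\infty(\cdot\,,0)w=0$ almost everywhere on $\{d>0\}$. The spectral
radius is continuous on the compact operators, so that of $U_\infty(T,0)$
is $e^{(\mu-\Lambda(\{d=0\}))T}$.

\begin{lemma}
  \label{lem:rate}
  Let $E$ be a measurable periodic set with $m=0$ almost everywhere on $E$,
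  and let $\gamma<\mu-\Lambda(E)$. For every positive solution,
  $e^{-\gamma nT}u(z+nT)\to\infty$ on a subset of $E$ of positive measure.
\end{lemma}
\begin{proof}
  Take $d=\one_{E^c}$ and $S:=U_\infty(T,0)$. On a bounded time interval
  $mg(u)\leq\lambda d$ for large $\lambda$, so
  $u(t)\geq U_\infty(t,s)u(s)$. If $K\subseteq\Omega$ is a large compact
  set, then $\one_KS$ is close to $S$ in norm and has spectral radius
  $r>e^{\gamma T}$. By the Krein--Rutman theorem $\one_KSw=rw$ for some
  $w\geq0$, $w\neq0$. As $w$ is bounded and supported in $K$, we have
  $u(T)\geq\delta w$ for some $\delta>0$. Hence
  $u(t+nT)\geq\delta r^{n-1}U_\infty(t,0)w$ for $0<t<T$. The last function
  vanishes almost everywhere outside $E$, and it is non-zero for each such
  $t$ because $Sw\neq0$.
\end{proof}

In the following corollary $U_\infty$ is formed with $d=m$. Its second part
shows that the limit eigenfunction of \cite[Theorem~4.2]{dt} is the shape
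of the growing solutions.

\begin{corollary}
  \label{cor:rate}
  Every positive solution satisfies
  $t^{-1}\log\|u(t)\|_\infty\to(\mu-\mu_\infty)^+$ as $t\to\infty$. Suppose
  in addition that $\mu\geq\mu_\infty$, and that the spectral radius $r$ of
  $S:=U_\infty(T,0)$ is algebraically simple and the only eigenvalue of
  modulus $r$. Then $u(nT)/\|u(nT)\|_2$ converges in $L^2(\Omega)$ to the
  normalised positive eigenvector $w$.
\end{corollary}
\begin{proof}
  The upper bound for the rate follows from \eqref{eq:upper-lin}. The lower
  bound follows from $\theta>0$ and Lemma~\ref{lem:rate}, since
  $\|u(t')\|_\infty\leq C\|u(t)\|_\infty$ for $t\leq t'\leq t+T$.

  Let $u_n:=u(nT)$. If $\mu\geq\mu_\infty$, then $\|u_n\|_2\to\infty$ by
  Theorem~\ref{thm:convergence} and (F1). We have
  $Su_n\leq u_{n+1}\leq U_{\lambda m-\mu}(T,0)u_n+C'_\lambda$ for all
  $\lambda$, so $u_{n+1}=Su_n+o(\|u_n\|_2)$. Write $u_n=a_nw+y_n$ according
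  to the spectral decomposition. The coefficient $a_n$ is given by a
  positive eigenvector of the adjoint, so $a_{n+1}\geq ra_n>0$ for
  $n\geq1$. In a suitable equivalent norm
  $\|y_{n+1}\|\leq r'\|y_n\|+o(a_n+\|y_n\|)$ with $r'<r$. Hence
  $\|y_n\|/a_n\to0$.
\end{proof}

\section{A variational formula for the limit}
\label{sec:dual}
In this section $g(s)=s^{p-1}$ and $p'=p/(p-1)$, and we use the same $p$ in
\eqref{eq:eps}. For $0\leq f\in L^\infty_T$ let $\mathcal K(f)$ be the set
of pairs of non-negative functions $\zeta\in L^\infty(Q)$ and $h\in L^1(Q)$
that solve the periodic problem $L^*\zeta-\mu\zeta=f-h$ in the sense that
\begin{equation}
  \label{eq:K}
  \int\zeta(Lv-\mu v)=\int(f-h)v
  \qquad\text{whenever $v,Lv\in L^\infty_T$.}
\end{equation}
The cost of such a pair is
\begin{equation}
  \label{eq:J}
  J_m(\zeta,h):=\int\sup_{s\geq0}\,(hs-m\zeta s^p)
  =(p-1)\int\frac{(h/p)^{p'}}{(m\zeta)^{1/(p-1)}},
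\end{equation}
where $0/0:=0$. Thus mass enters the adjoint problem at the rate $f$, and
has to be removed at finite cost outside the refuge. Functionals of this
type were used by Baras and Pierre \cite{bp} to characterise solvability of
equations with a convex source.

\begin{theorem}
  \label{thm:dual}
  For every $0\leq f\in L^\infty_T$,
  \begin{displaymath}
    \int\theta f=\inf\bigl\{J_m(\zeta,h)\colon(\zeta,h)\in\mathcal K(f)\bigr\},
  \end{displaymath}
  and the infimum is attained if it is finite. Consequently, a measurable
  set $E\subseteq Q$ meets $X_\infty$ in a null set if and only if
  $\mathcal K(f)$ contains a pair of finite cost for some $f$ that is
  positive almost everywhere on $E$.
\end{theorem}
\begin{proof}
  Taking $v=\theta_\eps$ in \eqref{eq:K} gives
  $\int\theta_\eps f\leq\int(h\theta_\eps-m\zeta\theta_\eps^p)
  \leq J_m(\zeta,h)$. This proves one inequality.

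  Now suppose that $M:=\int\theta f<\infty$. As $\sigma(pc_\eps)>\mu$, we
  can define
  \begin{displaymath}
    \zeta_\eps:=(L^*+pc_\eps-\mu)^{-1}f,\qquad h_\eps:=pc_\eps\zeta_\eps .
  \end{displaymath}
  This pair is in $\mathcal K(f)$. The supremum in
  $J_{m+\eps}(\zeta_\eps,h_\eps)$ is attained at $s=\theta_\eps$, and
  $(L+pc_\eps-\mu)\theta_\eps=(p-1)c_\eps\theta_\eps$. Therefore
  \begin{equation}
    \label{eq:J-eps}
    J_{m+\eps}(\zeta_\eps,h_\eps)=(p-1)\int c_\eps\theta_\eps\zeta_\eps
    =\int\theta_\eps f\leq M .
  \end{equation}
  By \eqref{eq:J} this implies
  $\|h_\eps\|_{p'}\leq C\|\zeta_\eps\|_\infty^{1/p}$. Taking $v=\varphi_0$
  in \eqref{eq:K} gives
  $(\mu-\sigma(0))\int\zeta_\eps\varphi_0\leq\int h_\eps\varphi_0$. By
  Lemma~\ref{lem:mean},
  $\|\zeta_\eps\|_\infty\leq C(1+\|\zeta_\eps\|_\infty^{1/p})$. So along a
  sequence $\zeta_\eps\to\zeta$ weak$^*$ in $L^\infty(Q)$ and
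  $h_\eps\to h$ weakly in $L^{p'}(Q)$, and $(\zeta,h)\in\mathcal K(f)$. By
  \eqref{eq:J-eps}, $\int(hw-m\zeta w^p)\leq M$ for all
  $0\leq w\in L^\infty(Q)$. Let $w(z)$ be the smallest maximiser of
  $h(z)s-m(z)\zeta(z)s^p$ on $[0,k]$, and let $k\to\infty$. Monotone
  convergence gives $J_m(\zeta,h)\leq M$.

  For the ``only if'' part of the last assertion take $f=1/(1+\theta)$. The
  ``if'' part is immediate from the formula.
\end{proof}

\section{The geometry of the blow-up set}
\label{sec:geometry}
We now ask how much of $X_\infty$ can be read off from the refuge alone.
\begin{assumption}
  \label{ass:Z}
  There are $p>1$ and $\alpha>0$ such that $g(z,s)\geq\alpha s^{p-1}$ for
  all $z$ and all $s\geq1/\alpha$. The set
  $Z\subseteq\overline\Omega\times\R$ is closed, periodic and non-empty.
  The weight $m$ vanishes on $Z$ and, for every $\delta>0$, has a positive
  lower bound outside $Z_\delta:=\{z\in X\colon\dist(z,Z)<\delta\}$.
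\end{assumption}
The condition on $m$ holds for every weight that is continuous on
$\overline\Omega\times\R$ and has zero set $Z$. No regularity of $Z$ is
assumed.

\begin{definition}
  For an open periodic set $G\subseteq X$ and $z\in X$, let $I(G,z)$ be the
  set of points from which a forward path in $G$ leads to $z+nT$ for some
  $n\in\mathbb Z$. The \emph{past} of $z$ is
  $P(z):=\bigcap_{\delta>0}I(Z_\delta,z)$. We put
  \begin{displaymath}
    \lmu(z):=\Lambda\bigl(P(z)\bigr),\qquad
    \umu(z):=\Lambda\bigl(I(X\cap\interior Z,z)\bigr).
  \end{displaymath}
\end{definition}
The sets $I(G,z)$ are open and periodic. We have
$\mu_\infty\leq\lmu\leq\umu$, and $\lmu=\infty$ outside $Z$. Neither
threshold depends on $g$ or on the values of $m$. Paths in the interior of
the refuge are those used in \cite{dt}. Allowing them to leave the refuge
by an arbitrarily small amount is analogous to Conley's chain relation
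\cite{conley}.

\begin{lemma}
  \label{lem:past}
  Let $I_\delta(z):=\bigcup_{|z'-z|<\delta}I(Z_\delta,z')$. Then
  $\Lambda(I_\delta(z))\uparrow\lmu(z)$ as $\delta\downarrow0$, and $\lmu$
  is lower semicontinuous on $X$.
\end{lemma}
\begin{proof}
  If $z\notin Z$, then $I_\delta(z)$ is empty for small $\delta$. Let
  $z=(x,t)\in Z$. By Lemma~\ref{lem:sigma}(iv) it suffices to show that
  every $(y,s)\in\bigcap_\delta I_\delta(z)$ with $s-t\notin T\mathbb Z$
  lies in $P(z)$. Let $2\delta$ be less than $\dist(s-t,T\mathbb Z)$ and
  $\dist(x,\partial\Omega)$. A forward path in $Z_\delta$ leads from
  $(y,s)$ to a point within distance $\delta$ of some $z+nT$, and then
  $s<t+nT-\delta$. Change its time parameter affinely so that it runs from
  time $s$ to time $t+nT-\delta$. This moves each point by less than
  $2\delta$. Appending the segment to $z+nT$ shows that
  $(y,s)\in I(Z_{3\delta},z)$, as required. Finally,
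  $\lmu(z')\geq\Lambda(I_\delta(z))$ if $|z'-z|<\delta$, which gives lower
  semicontinuity.
\end{proof}

\begin{theorem}
  \label{thm:sandwich}
  Let Assumption~\ref{ass:Z} hold, let $z\in X$ and let $u$ be a positive
  solution.
  \begin{enumerate}[\upshape (i)]
  \item If $\mu\geq\umu(z)$, then $z\in X_\infty$.
  \item If $\mu<\lmu(z)$, then $\theta$ is bounded near $z$.
  \item All limit points of $(nT)^{-1}\log u(z+nT)$ lie between
    $(\mu-\umu(z))^+$ and $(\mu-\lmu(z))^+$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $G$ be any open periodic set on which $m=0$, so that $Lu=\mu u$ in
  $G$. For $z'\in I(G,z)$, Harnack's inequality gives $k\in\mathbb Z$ and
  $C$ such that $u(z'+nT)\leq Cu(z+(n+k)T)$ for large $n$. Applying
  Lemma~\ref{lem:blow} to $E=I(G,z)$ we obtain, without using
  Assumption~\ref{ass:Z},
  \begin{equation}
    \label{eq:inner}
    m=0\text{ on }G\quad\text{and}\quad\Lambda(I(G,z))\leq\mu
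    \quad\Longrightarrow\quad z\in X_\infty .
  \end{equation}
  This proves (i). In the same way Lemma~\ref{lem:rate} and $\theta>0$ give
  the lower bound in (iii).

  For the upper bounds we first derive an energy estimate of
  Keller--Osserman type. Fix $\delta>0$ and let $Q_n:=Q+nT$ for $n\geq1$.
  Take a function $0\leq\omega\leq1$, with Lipschitz constant independent
  of $n$, that is one on $Q_n\setminus Z_\delta$ and vanishes on
  $Z_{\delta/2}$ and for $t\notin((n-1)T,(n+2)T)$. Test the equation with
  $\omega^{2q}u$, where $q=(p+1)/(p-1)$. By ellipticity, $b_0\geq0$ and
  Assumption~\ref{ass:Z},
  \begin{displaymath}
    \int_X\omega^{2q}\bigl(|\nabla u|^2+u^{p+1}\bigr)
    \leq C+C\int_X\omega^{2q-2}u^2 .
  \end{displaymath}
  As $\omega^{2q-2}u^2=(\omega^{2q}u^{p+1})^{2/(p+1)}$, Young's inequality
  gives
  \begin{equation}
    \label{eq:KO}
    \sup_{n\geq1}\int_{Q_n\setminus Z_\delta}\bigl(|\nabla u|^2+u^2\bigr)
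    <\infty .
  \end{equation}
  Since $Lu\leq\mu u$, this and (F4) settle the case $z\notin Z$.

  Let now $z\in Z$ and $\gamma<\lmu(z)$ with $\gamma\neq\mu$. By
  Lemma~\ref{lem:past} there are $\delta,\lambda>0$ such that
  $I:=I_{4\delta}(z)$ and $c:=\lambda\one_{I^c}$ satisfy
  $\sigma(c)>\gamma$. We construct a cut-off function adapted to $I$.
  Consider an open cylinder in $Z_{4\delta}$ whose base is a ball. If one
  of its points is in $I$, then so are all its points with a smaller time
  coordinate. Hence on the cylinder $\one_I=\one_{\{t<t_0\}}$ for some
  $t_0$. Put
  \begin{displaymath}
    \chi(x,t):=\frac1\delta\int_0^\delta\one_I(x,t+\tau)\,d\tau .
  \end{displaymath}
  On $Z_{3\delta}$ this function is locally independent of $x$, satisfies
  $-1/\delta\leq\partial_t\chi\leq0$, and vanishes outside $I$. It equals
  one near $z$, because $I$ contains all points of $X$ within distance
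  $4\delta$ of $z$. Let $0\leq\eta\leq1$ be periodic and Lipschitz, with
  $\eta=1$ on $Z_\delta$ and $\eta=0$ outside $Z_{2\delta}$. Then
  $\xi:=\eta\chi$ is in $W^{1,\infty}(X)$ and $\nabla\xi=\chi\nabla\eta$.

  The function $w:=\xi u$ satisfies $cw=0$, and so
  \begin{displaymath}
    (L+c-\mu)w=F+\bigl(\eta\,\partial_t\chi-\xi mg(u)\bigr)u ,
  \end{displaymath}
  where
  \begin{displaymath}
    \langle F(t),v\rangle=\int_\Omega uD\nabla\xi\cdot\nabla v
    +\bigl(\chi u\,\partial_t\eta
    +(bu-D\nabla u-au)\cdot\nabla\xi\bigr)v\,dx .
  \end{displaymath}
  The term following $F$ is non-positive. Hence $0\leq w\leq y$ for
  $t\geq T$, where $(L+c-\mu)y=F$ and $y(T)=w(T)$. As $F$ involves $u$ only
  outside $Z_\delta$, it is bounded in $L^2((nT,(n+1)T),V')$ uniformly in
  $n$ by \eqref{eq:KO}. Thus $y((n+1)T)=U_{c-\mu}(T,0)y(nT)+O(1)$ in
  $L^2(\Omega)$, and (F3) yields $\|w(t)\|_2\leq Ce^{(\mu-\gamma)^+t}$. By
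  (F4), $u(\cdot+nT)\leq Ce^{(\mu-\gamma)^+nT}$ on a fixed neighbourhood of
  $z$. Choosing $\gamma>\mu$ gives (ii), and $\gamma\uparrow\lmu(z)$ gives
  the upper bound in (iii).
\end{proof}

The gap between (i) and (ii) is exceptional in two different senses. Let
$\mathcal M(Z)$ be the set of continuous periodic functions $m\geq0$ on
$\overline\Omega\times\R$ that vanish on $Z$. It is a complete metric space
under the uniform norm.

\begin{theorem}
  \label{thm:generic}
  Let $g$ be as in Assumption~\ref{ass:Z}.
  \begin{enumerate}[\upshape (i)]
  \item Let $Z$ be any non-empty closed periodic set. Every $m$ in a dense
    $G_\delta$-subset of $\mathcal M(Z)$ has zero set $Z$ and satisfies
    \begin{equation}
      \label{eq:rule}
      X_\infty=\{z\in X\colon\Lambda(P(z))\leq\mu\}
      \qquad\text{for all $\mu>\sigma(0)$.}
    \end{equation}
  \item Let $\Phi$ be continuous and periodic on
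    $\overline\Omega\times\R$. For all but countably many $s>\min\Phi$, the
    refuge $Z=\{\Phi\leq s\}$ satisfies $\lmu=\umu$ almost everywhere. For
    such $Z$ and every $m$ as in Assumption~\ref{ass:Z}, \eqref{eq:rule}
    holds up to a null set, and
    \begin{displaymath}
      \lim_{n\to\infty}\frac{\log u(z+nT)}{nT}
      =\bigl(\mu-\Lambda(P(z))\bigr)^+
      \qquad\text{for almost all $z$.}
    \end{displaymath}
  \end{enumerate}
\end{theorem}
\begin{proof}
  (i) The weights with zero set exactly $Z$ form a $G_\delta$-set. It is
  dense, as one sees by adding $\eps\dist(\cdot\,,Z)$. For these weights
  the inclusion ``$\subseteq$'' in \eqref{eq:rule} is
  Theorem~\ref{thm:sandwich}(ii). By Lemma~\ref{lem:past} the set
  $\{(\mu,z)\colon\mu>\sigma(0),\ \mu\geq\lmu(z)\}$ is the union of an
  increasing sequence of compact sets $\Gamma_k$. By Remark~\ref{rem:lsc}
  the set $O_k$ of all $m\in\mathcal M(Z)$ with $\theta>k$ on $\Gamma_k$ is
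  open. If $m$ vanishes on some $Z_\delta$, then $m\in O_k$ by
  \eqref{eq:inner}, since $P(z)\subseteq I(Z_\delta,z)$. Such weights are
  dense, because $(m-\eps)^+$ is one of them. Now apply Baire's theorem.

  (ii) Indicate the dependence on $s$ by an index. If $r<s$, then
  $\{\Phi\leq s\}$ contains a neighbourhood of $\{\Phi\leq r\}$, so
  $\lmu_s\leq\umu_s\leq\lmu_r$. The monotone function
  $s\mapsto\int\arctan\lmu_s$ is continuous outside a countable set. At a
  point of continuity $\lmu_r\downarrow\lmu_s$ almost everywhere as
  $r\uparrow s$, and hence $\lmu_s=\umu_s$ almost everywhere. The rest
  follows from Theorem~\ref{thm:sandwich}.
\end{proof}

By (i), blow-up generically travels even along parts of the refuge that
have measure zero. A related propagation of singularities under very flat
absorption is known for elliptic equations \cite{ms}. We close the section
by returning to the situation of \cite{dp12}.

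\begin{example}
  \label{ex:seasons}
  Let $Z=\bigcup_k\overline{\Omega_k}\times[t_{k-1},t_k]$ be periodic, with
  finitely many seasons per period. Suppose that each open set
  $\Omega_k\subseteq\Omega$ has a boundary of measure zero and finitely
  many components with disjoint closures. Suppose also that of two
  consecutive sets one contains the other. Call the product of a component
  of $\Omega_k$ with $(t_{k-1},t_k)$ a cell, and draw an arrow from each
  cell to the cells of the next season whose bases meet its base.

  For small $\delta$, a forward path in $Z_\delta$ that crosses $t_k$ stays
  near one component of the larger of $\Omega_k$ and $\Omega_{k+1}$, so it
  follows an arrow. Conversely, every arrow can be followed inside
  $\interior Z$. Hence $\lmu=\umu$ in each cell, and the common value is
  the eigenvalue of the union of the cells upstream of it. This determines
  blow-up and growth rate in every cell. In \cite{dp12} there are two
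  seasons, with $\Omega_1=\Omega$ and $\Omega_2$ connected, and the
  threshold is $\mu_\infty$ in both cells. For $\mu\geq\mu_\infty$ we
  recover blow-up in the two cells and convergence to a finite limit
  outside $Z$, now without any smoothness.
\end{example}

\section{Optimality and a critical exponent for touching refuges}
\label{sec:touch}
We finally show that genericity cannot be dropped from
Theorem~\ref{thm:generic}, by solving a class of exceptional cases
completely. Distances are Euclidean distances in $\R^{N+1}$, $\mathcal H^N$
is surface measure, and $f_1\asymp f_2$ means that $f_1/f_2$ lies between
positive constants. A piece of the boundary of an open set is
\emph{lateral} if it is a $C^\infty$-hypersurface, the set lies on one side
of it, and its normal is nowhere parallel to the time axis.

\begin{assumption}
  \label{ass:tubes}
  Let $\mathcal A(t)=-\Delta$ and $g(s)=s^{p-1}$. The sets $R_1,\dots,R_l$
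  are open, periodic and pairwise disjoint, with closures in $X$, lateral
  boundaries, and non-empty connected time slices. With
  $Z:=\bigcup_j\overline{R_j}$ and some $\kappa\geq0$ we have $m=0$ on $Z$
  and $m\asymp\dist(\cdot\,,Z)^\kappa$ on $X\setminus Z$.
\end{assumption}
The closures may meet in any way. We call $R_i$ and $R_j$ \emph{linked} if
\begin{equation}
  \label{eq:link}
  \int_{Q\cap\partial R_j}\dist(z,R_i)^{-\beta}\,d\mathcal H^N(z)=\infty,
  \qquad\text{where}\quad\beta:=\frac{2+\kappa}{p-1}.
\end{equation}
At a contact point exactly two refuges meet, and they have opposite
normals. Nearby both boundaries are graphs over the common tangent plane,
and the distance in \eqref{eq:link} is comparable to the difference of the
heights. So the relation is symmetric. A \emph{cluster} is the union of the
refuges in a connected component of the graph defined by this relation.

\begin{lemma}
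  \label{lem:psi}
  Let $G$ be open and periodic with $\overline G\subseteq X$, let
  $\gamma<\Lambda(G)$ and let $0\leq f\in L^\infty_T$ be smooth. There is a
  bounded periodic function $\psi\geq0$, smooth in $G$, with
  $L^*\psi-\gamma\psi=f$ in $G$. It is smooth up to, and zero on, every
  lateral piece of $\partial G$. If $\psi>0$ in $G$, then
  $\nabla\psi\neq0$ on such a piece.
\end{lemma}
\begin{proof}
  For large $\lambda$ the functions
  $v_\lambda:=(L^*+\lambda\one_{G^c}-\gamma)^{-1}f$ exist, and they
  decrease to some $\psi$. Testing with $v_\lambda$ shows that
  $\int|\nabla v_\lambda|^2+\lambda\int\one_{G^c}v_\lambda^2$ is bounded.
  So $\psi\in L^2((0,T),V)$ solves the equation in $G$ and vanishes almost
  everywhere outside $G$. It therefore has trace zero on lateral pieces.
  After flattening the boundary, the assertions follow from parabolic
  regularity and Hopf's boundary point lemma; see \cite{lieberman}.
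\end{proof}

\begin{proposition}
  \label{prop:transmit}
  If $R_i$ meets $X_\infty$, then $X_\infty$ contains the closure of the
  cluster of $R_i$.
\end{proposition}
\begin{proof}
  In each refuge $\theta_\eps$ solves a linear equation with the uniformly
  bounded potential $\eps\theta_\eps^{p-1}-\mu$. Any two points of a refuge
  are joined by a forward path in it, after a shift by a multiple of $T$.
  By Harnack's inequality, a refuge therefore lies in $X_\infty$ as soon as
  $\theta$ is unbounded on one of its compact subsets. In particular
  $R_i\subseteq X_\infty$.

  We claim that there are $\delta,\rho_0>0$ such that
  \begin{equation}
    \label{eq:lower}
    \theta(z)\geq\delta\rho^{-\beta}
    \qquad\text{if $0<\rho\leq\rho_0$ and $\dist(z,R_i)\leq\rho$.}
  \end{equation}
  Let $z=(x,t)$. As $\partial R_i$ is lateral, there are a fixed $C_0$ and
  a ball $B(y,\rho)\subseteq B(x,C_0\rho)$ with
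  $\overline{B(y,\rho)}\times\{t-\rho^2\}\subseteq R_i$. On the cylinder
  $B(x,C_0\rho)\times(t-\rho^2,t]$ we have $m\leq C\rho^\kappa$. Let $w$
  solve $\partial_tw-\Delta w+C_1\rho^{-2}w=0$ there, with zero boundary
  values and initial value $\rho^{-\beta}\one_{B(y,\rho)}$. Then
  $w^{p-1}\leq\rho^{-2-\kappa}$. So for a large fixed $C_1$ and all
  $\eps\leq\rho^\kappa$, the function $w$ is a subsolution of
  \eqref{eq:eps}. By Dini's theorem $\theta_\eps\geq w$ at time $t-\rho^2$
  if $\eps$ is small. Hence $\theta(z)\geq w(z)$, and
  $w(z)\geq\delta\rho^{-\beta}$ by scaling. This proves \eqref{eq:lower},
  and in particular $\overline{R_i}\subseteq X_\infty$.

  Let $R_j$ be linked to $R_i$. By \eqref{eq:lower} and monotone
  convergence,
  $\int_{Q\cap\partial R_j}\theta_\eps\,d\mathcal H^N\to\infty$. Choose
  $\gamma<\sigma(0)$ such that $(L-\gamma)\theta_\eps\geq0$ in $R_j$ for
  all $\eps$. Apply Lemma~\ref{lem:psi} with $G=R_j$ and some $f\neq0$
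  supported in $R_j$. By the strong maximum principle $\psi>0$ in $R_j$.
  Writing $R_j(t)$ for the time slices, Green's formula gives
  \begin{displaymath}
    \int\theta_\eps f=\int_{Q\cap R_j}\psi\,(L-\gamma)\theta_\eps
    +\int_0^T\!\!\int_{\partial R_j(t)}\theta_\eps|\nabla\psi|
    \,d\mathcal H^{N-1}dt\to\infty .
  \end{displaymath}
  So $\theta$ is unbounded on a compact subset of $R_j$, and
  $R_j\subseteq X_\infty$. We conclude by induction along the links.
\end{proof}

For the converse we construct a test function of finite cost, in the spirit
of Theorem~\ref{thm:dual}.

\begin{proposition}
  \label{prop:insulate}
  Let $Y$ be a non-empty union of clusters with $\Lambda(Y)>\mu$, and let
  $Y'$ be the union of the other clusters. Then $\theta$ is bounded near
  each point of $\overline Y\setminus\overline{Y'}$.
\end{proposition}
\begin{proof}
  If $Y'$ is empty, this is Theorem~\ref{thm:convergence}(iii). Otherwise
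  put $d:=\dist(\cdot\,,Y)$, $\rho:=\dist(\cdot\,,Y')$ and
  $\Sigma:=\overline Y\cap\overline{Y'}$. No refuge in $Y$ is linked to one
  in $Y'$, so
  \begin{equation}
    \label{eq:finite}
    \int_{Q\cap\partial R_j}\rho^{-\beta}\,d\mathcal H^N<\infty
    \qquad\text{for all $R_j\subseteq Y$.}
  \end{equation}
  In particular $\mathcal H^N(\Sigma)=0$.

  \emph{An enlarged refuge.} The sets $\{d<s\rho\}$ decrease to
  $\overline Y\setminus\Sigma$ as $s\downarrow0$. By
  Lemma~\ref{lem:sigma}(iv) we can fix $s\in(0,1)$ such that
  $G:=\{d<s\rho\}$ has closure in $X$ and $\Lambda(G)>\mu$. Near a point of
  $\Sigma$ there are just two refuges, $R_j\subseteq Y$ and
  $R_i\subseteq Y'$. Let $d_j,d_i$ be the signed distances to their
  boundaries, positive outside. Locally $G=\{d_j<sd_i\}$. At the contact
  point the space-time gradient of $d_j-sd_i$ is $1+s$ times the normal of
  $R_j$, so $\partial G$ is lateral near $\Sigma$.

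  Let $\psi$ be given by Lemma~\ref{lem:psi} with $\gamma=\mu$ and $f=1$.
  At a zero of $\psi$ in $G$ we would have $L^*\psi\leq0$, so $\psi>0$ in
  $G$. Hence
  \begin{equation}
    \label{eq:psi}
    \psi\asymp sd_i-d_j\quad\text{and}\quad|\nabla\psi|\leq C
    \qquad\text{in $G$ near $\Sigma$.}
  \end{equation}

  \emph{The test function.} Let $\tilde d\asymp d$ be a periodic
  regularised distance, smooth on $\{d>0\}$ and with $k$-th derivatives of
  order $O(d^{1-k})$. For instance, take
  $\tilde d(z)=\int_{\{d>0\}}\phi\bigl((z-y)/d(y)\bigr)d(y)^{-N}dy$, where
  $\phi$ is a standard mollifier on $\R^{N+1}$ supported in
  $\{|z|\leq1/2\}$. Define $\tilde\rho$ likewise. Let
  $\eta:=\chi(\tilde d/\tilde\rho)$, where $\chi\colon[0,\infty]\to[0,1]$
  is smooth, equals one near zero and has small support. Then $\eta$ is
  smooth on $X\setminus\Sigma$, $\eta=1$ on $\{d<s_0\rho\}$ for some
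  $s_0>0$, and $\eta=0$ on $\{d>s\rho/2\}$. On the layer
  \begin{displaymath}
    E:=\{s_0\rho\leq d\leq s\rho/2\}\setminus\Sigma\subseteq G
  \end{displaymath}
  the $k$-th derivatives of $\eta$ are $O(\rho^{-k})$. There we also have
  $m\asymp\rho^\kappa$, $\psi\asymp\rho$ and $|\nabla\psi|\leq C$, by
  \eqref{eq:psi} near $\Sigma$ and by compactness elsewhere. Fix an integer
  $q\geq2p'$ and put $\zeta:=\eta^q\psi$. On $X\setminus\Sigma$,
  \begin{equation}
    \label{eq:zeta}
    L^*\zeta-\mu\zeta=\eta^q-h,
    \qquad\text{where}\quad|h|\leq C\eta^{q-2}\rho^{-1}\one_E .
  \end{equation}

  \emph{The cost is finite.} As $p'+(\kappa+1)/(p-1)=1+\beta$, the
  pointwise identity behind \eqref{eq:J} gives
  \begin{displaymath}
    \sup_{\tau\geq0}\bigl(|h|\tau-m\zeta\tau^p\bigr)
    \leq C\eta^{q-2p'}\rho^{-1-\beta}\one_E\leq C\rho^{-1-\beta}\one_E .
  \end{displaymath}
  Near $\Sigma$ write $z\in E$ as $z=y+d(z)n(y)$, where $y\in\partial R_j$
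  and $n$ is the outer normal. Then
  $|\rho(z)-\rho(y)|\leq d(z)\leq\rho(z)/2$, so $\rho(z)\asymp\rho(y)$ and
  $d(z)\leq\rho(y)$. Integrating first along the normals and using
  \eqref{eq:finite}, we get $\int\rho^{-1-\beta}\one_E<\infty$. In
  particular $h\in L^1(Q)$.

  \emph{The contact set is removable.} Let $0\leq\omega_r\leq1$ be smooth
  and periodic, zero within distance $r$ of $\Sigma$ and one beyond
  distance $2r$, with $k$-th derivatives of order $O(r^{-k})$. Within
  distance $2r$ of $\Sigma$ we have $\zeta\leq Cr$ and
  $|\nabla\zeta|\leq C$, so
  $|L^*(\omega_r\zeta)-\omega_rL^*\zeta|\leq C/r$. That neighbourhood has
  volume $o(r)$ per period, because $\Sigma$ is a closed
  $\mathcal H^N$-null subset of finitely many smooth hypersurfaces. We test
  the equation for the bounded function $\theta_\eps$ with $\omega_r\zeta$
  and let $r\to0$. By \eqref{eq:zeta},
  \begin{displaymath}
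    \int\eta^q\theta_\eps
    \leq\int\bigl(h\theta_\eps-m\zeta\theta_\eps^p\bigr)
    \leq C\int\rho^{-1-\beta}\one_E .
  \end{displaymath}
  As $\eta=1$ on a neighbourhood of $\overline Y\setminus\overline{Y'}$ and
  $L\theta_\eps\leq\mu\theta_\eps$, the assertion follows from (F4).
\end{proof}

\begin{theorem}
  \label{thm:touch}
  Under Assumption~\ref{ass:tubes}, for every $\mu>\sigma(0)$,
  \begin{displaymath}
    X_\infty=\bigcup\bigl\{\overline Y\colon
    \text{$Y$ is a cluster with $\Lambda(Y)\leq\mu$}\bigr\},
  \end{displaymath}
  and $\theta$ is locally bounded on $X\setminus X_\infty$.
\end{theorem}
\begin{proof}
  Let $Y_1$ be the union of the clusters with eigenvalue at most $\mu$, and
  $Y_2$ the union of the others. By Lemma~\ref{lem:blow} and
  Proposition~\ref{prop:transmit}, $\overline{Y_1}\subseteq X_\infty$.
  Proposition~\ref{prop:insulate}, applied to each cluster in $Y_2$, shows
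  that $Y_2\cap X_\infty=\emptyset$. Hence $\Lambda(Y_2)>\mu$ by
  Lemma~\ref{lem:blow}. Applying Proposition~\ref{prop:insulate} to $Y_2$
  itself, we see that $\theta$ is bounded near each point of
  $Z\setminus\overline{Y_1}$. Points outside $Z$ are covered by
  Theorem~\ref{thm:sandwich}(ii).
\end{proof}

\begin{example}
  \label{ex:balls}
  Let $R_1$ be a ball of radius $r_1$ at rest, and let $R_2$ be a ball of
  radius $r_2<r_1$ that moves along a line through the centre of $R_1$. Let
  $\ell(t)\geq0$ be the gap between them. Then $\Lambda(R_1)$ is the first
  Dirichlet eigenvalue of the larger ball. Testing the eigenvalue equation
  with its eigenfunction shows that $\Lambda(R_2)$ is at least that of the
  smaller ball. So we can choose $\mu$ with
  $\Lambda(R_1)\leq\mu<\Lambda(R_2)$. By Theorem~\ref{thm:touch} solutions
  blow up in $R_1$, and they blow up in $R_2$ if and only if
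  \eqref{eq:link} holds. Let $x'\in\R^{N-1}$ denote coordinates orthogonal
  to the line.

  (a) If $\ell(t)=\sin^2(\pi t/T)$, the balls touch for one instant in each
  period. Near the contact the distance in \eqref{eq:link} is comparable to
  $|x'|^2+t^2$. Hence $R_2$ blows up if and only if $2\beta\geq N$, that
  is,
  \begin{displaymath}
    p\leq1+\frac{4+2\kappa}{N}.
  \end{displaymath}

  (b) If $\ell=0$ and $N\geq2$, the balls are at rest and tangent. The
  distance is comparable to $|x'|^2$, and $R_2$ blows up if and only if
  \begin{displaymath}
    p\leq1+\frac{4+2\kappa}{N-1}.
  \end{displaymath}

  In (a), fix $p>1+4/N$. The continuous weights
  $m=\dist(\cdot\,,Z)^\kappa$ with $\kappa>0$ all have the same zero set,
  and hence the same limit eigenvalue $\mu_\infty$. Yet solutions stay
  locally bounded in $R_2$ for small $\kappa$ and blow up there for large
  $\kappa$. No rule that depends only on the refuge can therefore describe
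  the blow-up set for all weights.
\end{example}

\end{document}
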